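# Two quantum discs make a Podleś sphere: a proof by change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calow and Matthes gave generators and relations for two quantum discs glued along their boundary, and proved that the resulting C\*-algebra is a Podleś sphere. We give a short proof for all parameters. The gluing comes from two ideals with zero product, and the Podleś isomorphism is one explicit substitution. Neither Sheu's theorem nor any classification of representations is used. We also give a short treatment of the glued differential calculus, and correct its presentation.

## 1. Statement and previous work

All algebras are complex and unital, and $C^*(R)$ denotes the enveloping C\*-algebra of a \*-algebra $R$.

For $0\le q<1$, the **quantum disc** $D_q$ is the \*-algebra generated by $x$ with $x^*x-qxx^*=1-q$. Put $t=1-xx^*$, so that $x^*x=1-qt$ and $tx=qxt$. Setting $t=0$ makes $x$ unitary. This defines the boundary maps $\partial:D_q\to\mathbb C[\zeta,\zeta^{-1}]$ and $\partial:C^*(D_q)\to C(S^1)$. Write
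$$X\times_\partial Y=\{(a,b)\in X\oplus Y:\partial a=\partial b\}.$$

For $0\le p,q<1$, let $P=P_{pq}$ be the \*-algebra generated by $f_0=f_0^*$ and $f_1$ with
$$
\begin{gathered}
f_1^*f_1-qf_1f_1^*=(p-q)f_0+1-p,\\
(1-f_0)(f_1f_1^*-f_0)=0,\qquad f_0f_1-pf_1f_0=(1-p)f_1 .
\end{gathered}\tag{1}
$$

For $c>0$, put
$$Q(s)=c+s-s^2=(\lambda_+-s)(s-\lambda_-),\qquad \lambda_-<0<\lambda_+ .$$
For $-1<\mu<1$, the **Podleś sphere** $C(S^2_{\mu c})$ [Po] is the universal C\*-algebra generated by $A=A^*$ and $B$ with
$$BA=\mu^2AB,\qquad B^*B=Q(A),\qquad BB^*=Q(\mu^2A).\tag{2}$$

The main result of Calow and Matthes [CM, Propositions 15–17, 20(i), 21] is the following.

**Theorem 1.** *Let $0<p,q<1$, $-1<\mu<1$ and $c>0$.*

**(a)** *The map $f_1\mapsto(x,x)$, $f_0\mapsto(xx^*,1)$ is a \*-isomorphism $P_{pq}\to D_p\times_\partial D_q$, and $P_{pq}$ embeds in $C^*(P_{pq})$.*

**(b)** *This map extends to an isomorphism $C^*(P_{pq})\to C^*(D_p)\times_\partial C^*(D_q)$.*

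**(c)** *$C^*(P_{pq})\cong C(S^2_{\mu c})$.*

**(d)** *These C\*-algebras are isomorphic to two Toeplitz algebras glued by the symbol map.*

### Previous proofs

The relation between glued discs and Podleś spheres was mentioned by Budzyński and Kondracki [BK]. The proof in [CM] obtains (a) from separate coefficient computations for surjectivity and injectivity. For the C\*-algebraic statements it uses:

- the classification of irreducible representations of the disc [KL], of $P_{pq}$, and of the Podleś sphere [Po];
- an identification of their images using compact operators;
- Sheu's theorem [Sh, Proposition 1.2] that $C(S^2_{\mu c})$ is a gluing of two Toeplitz algebras.

The closest later work known to me is the following. Hajac, Matthes and Szymański [HMS] give explicit isomorphisms between Podleś spheres with the same $\mu$. Wagner [W, §3] observes that, in each infinite-dimensional irreducible representation, a "stereographic projection" of the Podleś generators satisfies the relation of $D_{\mu^2}$. Both papers quote Sheu's theorem. Hong and Szymański [HS, Proposition 3.1] identify the equatorial sphere ($c=\infty$) with a graph algebra. To reach Theorem 1 from that model, one still needs to pass to finite $c$ and to analyse $P_{pq}$.

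### What is new

Theorem 1 is known; the contribution is its proof. Inside any C\*-algebra, the systems (1) and (2) turn out to differ by an invertible change of variables when $\mu\ne0$. This is checked directly on the relations, so no representation of either C\*-algebra has to be classified or proved faithful.

Sections 2–4 prove (a), (b), and (c) for $\mu\neq0$. They use only the commutative functional calculus and the fact that a nonzero polynomial in one variable has finitely many roots. Section 5 adds (d) and the degenerate value $\mu=0$. Sheu's isomorphism for $0<c<\infty$ is thus a consequence.

For $p=q=\mu^2$, our substitution is a global form of Wagner's stereographic projection. The form of the relations in Section 2 is that of Bavula's generalized Weyl algebras [Ba], and reading such relations as a dynamical system is a familiar idea [OS].

Section 6 treats the other result announced in the abstract of [CM], the gluing of differential calculi. It is not needed for Theorem 1.

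## 2. Coordinates

Unless stated otherwise, Sections 2 and 3 allow $0\le p,q<1$. Put
$$z=f_1,\qquad u=1-f_0,\qquad v=f_0-f_1f_1^* .$$
Then $P$ is generated by $z$ and the self-adjoint elements $u,v$, with defining relations
$$zz^*=1-u-v,\quad z^*z=1-pu-qv,\quad uv=0,\quad uz=pzu,\quad vz=qzv.\tag{3}$$
Indeed, the first relation defines $v$, and the next three are (1). The last follows from $(zz^*)z=z(z^*z)$. Also $vu=(uv)^*=0$.

**In any C\*-algebra, (3) implies $\|z\|\le1$ and $0\le u,v\le1$.** Every character $\chi$ of $C^*(1,u,v)$ kills $u$ or $v$. Hence
$$\chi(z^*z)=1-r+r\chi(zz^*)\quad\text{for some }r\in\{p,q\}.$$
Choosing $\chi$ with $\chi(z^*z)=\|z\|^2$ gives $\|z\|^2\le1-r+r\|z\|^2$, so $\|z\|\le1$. Thus $0\le u+v\le1$, and evaluating at characters gives $0\le u,v\le 1$.

In particular, $C^*(P)$ exists, and $u,v$ are the positive and negative parts of
$$h=u-v .$$

## 3. Gluing: proof of (a) and (b)

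If two ideals $I,J$ of an algebra $R$ have zero intersection, then
$$R\cong R/I\times_{R/(I+J)}R/J .$$
Injectivity is clear. For surjectivity, if $a-b=i+j$ with $i\in I$ and $j\in J$, then $a-i=b+j$ lifts $(a+I,b+J)$.

By (3),
$$P/(v)=D_p,\qquad P/(u)=D_q,\qquad P/(u,v)=\mathbb C[\zeta,\zeta^{-1}].$$
The first two quotient maps send $z,u,v$ to $(x,x),(t,0),(0,t)$, which is the map in (a). By the universal properties, the same identifications hold for enveloping C\*-algebras and closed ideals. In both settings it therefore suffices to show that $(u)\cap(v)=0$.

The elements $z^mg(u,v)z^{*n}$, with $g$ a polynomial, span $P$. Indeed, by (3) and its adjoint, their span is stable under left multiplication by $z,z^*,u,v$.

**Proof of (b).** We have
$$u\,z^mgz^{*n}\,v=p^mq^n\,z^m(ugv)z^{*n}=0 .$$
So the closed ideals generated by $u$ and $v$ have zero product. An element $a$ of their intersection satisfies $a^*a=0$, hence $a=0$. ∎

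**Proof of (a).** Now $p,q>0$. Since $zg(u,v)z^*=g(u/p,v/q)(1-u-v)$, every $a\in P$ is a finite sum
$$a=\sum_{mn=0}z^mg_{mn}(u,v)z^{*n}.$$
Represent $P$ on $\ell^2(\mathbb N_0)$ by
$$\rho_1(z)e_j=\sqrt{1-p^{j+1}}\,e_{j+1},\qquad \rho_1(u)e_j=p^je_j,\qquad\rho_1(v)=0 .$$
Define $\rho_2$ by interchanging $(p,u)$ and $(q,v)$.

For $mn=0$, the $e_{j+m}$-coefficient of $\rho_1(a)e_{j+n}$ is $g_{mn}(p^j,0)$ times a nonzero number. For $\rho_2$ the same holds with $g_{mn}(0,q^j)$. If $\rho_1(a)=\rho_2(a)=0$, each $g_{mn}$ therefore vanishes on both coordinate axes. It is then divisible by $uv$, and $a=0$.

Thus $\rho_1\oplus\rho_2$ is faithful on $P$. This shows both that $P$ embeds in $C^*(P)$ and that $(u)\cap(v)=0$. ∎

## 4. The substitution: proof of (c) for $\mu\ne0$

Define
$$G(s)=1-|s|,\qquad \theta(s)=\begin{cases}ps,&s\ge0,\\ qs,&s\le0.\end{cases}$$
If $h,k$ are self-adjoint and $hz=zk$, then $g(h)z=zg(k)$ for every polynomial $g$, and hence for every continuous $g$. Together with Section 2, this shows that in any C\*-algebra (3) is equivalent to
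$$h=h^*,\qquad hz=z\,\theta(h),\qquad zz^*=G(h),\qquad z^*z=G(\theta(h)).\tag{4}$$
Here $u,v$ are recovered as the positive and negative parts of $h$. With $Z=B^*$, the Podleś relations have the same shape:
$$A=A^*,\qquad AZ=Z\,(\mu^2A),\qquad ZZ^*=Q(A),\qquad Z^*Z=Q(\mu^2A).\tag{5}$$
Positivity of $zz^*$ and $ZZ^*$ forces $\operatorname{sp}(h)\subset[-1,1]$ and $\operatorname{sp}(A)\subset[\lambda_-,\lambda_+]$.

Choose $\alpha,\beta>0$ with $p^\alpha=q^\beta=\mu^2$, and put
$$\psi(s)=\begin{cases}\lambda_+s^\alpha,&0\le s\le1,\\ \lambda_-|s|^\beta,&-1\le s\le0.\end{cases}$$
This is a homeomorphism $[-1,1]\to[\lambda_-,\lambda_+]$. Both $Q\circ\psi$ and $G$ are positive on $(-1,1)$ and have simple zeros at $\pm1$. Their quotient is therefore the square of a continuous, strictly positive function $w$ on $[-1,1]$. We have
$$\psi\circ\theta=\mu^2\psi,\qquad w^2G=Q\circ\psi .$$

The substitution is
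$$\boxed{\,A=\psi(h),\qquad Z=w(h)\,z.\,}\tag{6}$$
If (4) holds, then also $Z=z\,w(\theta(h))$, and
$$
\begin{aligned}
AZ&=w(h)\,z\,\psi(\theta(h))=Z(\mu^2A),\\
ZZ^*&=(w^2G)(h)=Q(A),\\
Z^*Z&=(w^2G)(\theta(h))=Q(\mu^2A).
\end{aligned}
$$
So (5) holds.

The inverse substitution is $h=\psi^{-1}(A)$, $z=\tilde w(A)Z$, where $\tilde w=1/(w\circ\psi^{-1})$. Since $\psi^{-1}(\mu^2s)=\theta(\psi^{-1}(s))$ and $\tilde w^2Q=G\circ\psi^{-1}$, the same three lines show that it takes (5) to (4).

The universal properties now give mutually inverse \*-homomorphisms between $C(S^2_{\mu c})$ and $C^*(P_{pq})$. ∎

## 5. The Toeplitz model and $\mu=0$

We include the standard polar decomposition argument (compare [JSW]) that $C^*(D_q)\cong C^*(D_0)$, compatibly with $\partial$.

Suppose $x$ satisfies the disc relation in a C\*-algebra. Then $1-qt=x^*x\ge1-q$, so $S=x(1-qt)^{-1/2}$ is an isometry. The identity $1-t=S(1-qt)S^*$ reads $t=(1-SS^*)+qStS^*$. Iterating it gives
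$$t=\sum_{n\ge0}q^nS^n(1-SS^*)S^{*n},\qquad x=S(1-qt)^{1/2}.\tag{7}$$

Conversely, given an isometry $S$, define $t$ and $x$ by (7). The projections $S^n(1-SS^*)S^{*n}$ are mutually orthogonal, so $0\le t\le1$. Then $x^*x=1-qt$ and $xx^*=SS^*-qStS^*=1-t$, which gives the disc relation.

These constructions are mutually inverse. They respect $\partial$, because $S=x$ when $t=0$. Hence, by (b),
$$C^*(P_{pq})\cong C^*(D_0)\times_\partial C^*(D_0)\cong C^*(P_{00}).$$
Section 4 applies verbatim to $p=q=\mu=0$ with $\alpha=\beta=1$. This gives (c) for $\mu=0$.

Finally, Coburn's theorem [Co] says that the universal C\*-algebra of an isometry, here $C^*(D_0)$, is the C\*-algebra of the unilateral shift, with the isometry corresponding to the shift. This gives (d) and completes the proof of Theorem 1. ∎

## 6. The glued differential calculus

Let $0<p,q<1$. A *calculus* is a differential graded algebra generated by its degree-zero part and the differentials of that part. The disc calculus $\Gamma_q$ is the quotient of the universal calculus of $D_q$ by the differential ideal imposing
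$$\xi x=qx\xi,\qquad \xi x^*=q^{-1}x^*\xi\qquad(\xi=dx,\ dx^*).\tag{8}$$

As in [CM, §4], we take as given that $\Gamma_q$ is a \*-calculus and a $U_{q^{1/2}}(sl_2)$-module algebra, with the action commuting with $d$ (see [SV]). Here $K$ is group-like, $\Delta E=E\otimes1+K\otimes E$, $\Delta F=F\otimes K^{-1}+1\otimes F$, and
$$
\begin{aligned}
K\cdot x&=qx,& E\cdot x&=-q^{1/4}x^2,& F\cdot x&=q^{1/4},\\
K\cdot x^*&=q^{-1}x^*,& E\cdot x^*&=q^{-3/4},& F\cdot x^*&=-q^{5/4}x^{*2}.
\end{aligned}
$$

A calculus on $P$ is *adapted* if the two projections extend to differential homomorphisms into $\Gamma_p$ and $\Gamma_q$ whose kernels have zero intersection. Equivalently, it embeds in $\Gamma_p\oplus\Gamma_q$, extending the embedding of $P$. So there is exactly one adapted calculus: the subalgebra $\Gamma\subset\Gamma_p\oplus\Gamma_q$ generated by $P$ and $dP$. The same argument works for any finite covering [CM, Proposition 11].

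**Theorem 2.**

**(i)** *If $p\ne q$, then $\Gamma^n=\Gamma_p^n\oplus\Gamma_q^n$ for $n\ge1$.*

**(ii)** *If $p=q$, then $\Gamma$ is a $U_{q^{1/2}}(sl_2)$-covariant \*-calculus.*

**(iii)** *If $p=q$, the differential ideal defining $\Gamma$ is generated by the degree-one relations*
$$\xi z=qz\xi,\quad \xi z^*=q^{-1}z^*\xi,\quad \xi u=u\xi\quad(\xi=dz,\ dz^*),\qquad v\,du=(du)v=0.\tag{9}$$

Relations (9) are exactly the degree-one relations of [CM, Proposition 22]. That proposition also lists four relations of degree two, which we discuss after the proof.

### The disc calculus

The algebra $\Gamma_q$ is presented by the disc relation, (8), and their differentials. The differential of the disc relation follows from (8). The differentials of (8) are
$$dx\,dx=dx^*dx^*=0,\qquad dx^*dx=-q\,dx\,dx^* .$$
These define a graded algebra $\Lambda$ with basis $1,\ dx,\ dx^*,\ \omega=dx\,dx^*$.

Let $\sigma$ be the algebra automorphism $x\mapsto qx$, $x^*\mapsto q^{-1}x^*$ of $D_q$. The whole presentation is that of $D_q\otimes\Lambda$ with the associative product
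$$(a\otimes\gamma)(b\otimes\gamma')=a\,\sigma^{\deg\gamma}(b)\otimes\gamma\gamma' .$$
Thus $1,dx,dx^*,\omega$ is a left $D_q$-basis of $\Gamma_q$. This replaces the appendix of [CM]. We record
$$dt=-q^{-1}x^*dx-x\,dx^*,\qquad dt\,dx=qx\omega,\qquad dt\,dx^*=-q^{-1}x^*\omega.\tag{10}$$

The coefficient argument of Section 3 shows that $\rho_2$ is faithful on $D_q=P/(u)$. There $t$ is diagonal with nonzero entries, so $at=0$ implies $a=0$ for $a\in D_q$.

### Proof of (i)

The calculus $\Gamma$ contains
$$(dz)z-qz\,dz=\big((p-q)x\,dx,\,0\big),\qquad (dz)z^*-q^{-1}z^*dz=\big((p^{-1}-q^{-1})x^*dx,\,0\big).$$
Since $x^*x-pxx^*=1-p$ in $D_p$, it contains $(dx,0)$. Likewise it contains $(dx^*,0)$, and hence $(0,dx)$ and $(0,dx^*)$. The claim follows because $P$ maps onto each disc. ∎

### Proof of (ii)

We have $K\cdot t=t$, $E\cdot t=-q^{1/4}xt$ and $F\cdot t=-q^{5/4}tx^*$, so the ideal $(t)$ is invariant. Hence $P=\{(a,b):a-b\in(t)\}$ is stable under the componentwise action and involution. So is the algebra generated by $P$ and $dP$. ∎

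### Proof of (iii)

Write $D=D_q$, and let $\Gamma'$ be the calculus on $P$ defined by (9). These relations hold in both discs, so the projections extend to $\pi_1,\pi_2:\Gamma'\to\Gamma_q$, with $\pi_1(u)=t$ and $\pi_2(u)=0$. We must show that their kernels have zero intersection.

The map $x\mapsto z$ defines a differential homomorphism $\Gamma_q\to\Gamma'$ which is a section of both $\pi_i$. We therefore regard $\Gamma_q$ as a subalgebra of $\Gamma'$, with $z=x$ and $t=u+v$.

Differentiating $ux=qxu$, $ux^*=q^{-1}x^*u$ and $u\xi=\xi u$ gives
$$
\begin{gathered}
(du)x=qx\,du+(q-1)u\,dx,\qquad (du)x^*=q^{-1}x^*du+(q^{-1}-1)u\,dx^*,\\
(du)\xi=-\xi\,du .
\end{gathered}\tag{11}
$$
Also $u\,dv=d(uv)-(du)v=0$. Consequently
$$u^2=tu,\quad (du)u=(du)t,\quad u\,du=t\,du=u\,dt,\quad du\,du=dt\,du=du\,dt,\tag{12}$$
where the last chain is the differential of the preceding one.

By these identities, $L=\Gamma_qu+\Gamma_q\,du$ is stable under right multiplication by all generators. Hence $\Gamma'=\Gamma_q+L$. Since $\pi_2$ kills $L$ and is the identity on $\Gamma_q$, its kernel is $L$. It remains to show that $\pi_1$ is injective on $L$.

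**Degree 0.** This is Theorem 1(a).

**Degree 1.** Suppose $\pi_1$ kills $\gamma=au\,dx+bu\,dx^*+g\,du$, where $a,b,g\in D$. The coefficient of $dx^*$ gives $gx=bt$. Therefore
$$g=g(t+xx^*)=(g+q^{-1}bx^*)t .$$
Using $t\,du=u\,dt$, we can absorb $g\,du$ into the first two terms, and so assume $g=0$. Then $at=bt=0$, and $\gamma=0$.

**Degree 2.** As a left $D$-module, the degree-two part of $L$ is generated by
$$\eta_0=u\omega,\qquad \eta_+=q^{-1}du\,dx,\qquad \eta_-=-q\,du\,dx^* .$$
We show that $\varepsilon=\eta_0+x\eta_-$ alone generates it. From $t\,du=u\,dt$ and (10),
$$t\eta_+=qx\eta_0,\qquad t\eta_-=q^{-1}x^*\eta_0.\tag{13}$$
Hence
$$x^*\varepsilon=x^*\eta_0+(1-qt)\eta_-=\eta_-,\qquad t\varepsilon=\varepsilon-x\eta_-=\eta_0 .$$
Next, by (10) and (11),
$$dt\,du=x^*\eta_+-q^{-1}x\eta_-,\qquad du\,dt=-q^{-1}x^*\eta_++x\eta_-+(q^{-1}-q)\eta_0 .$$
These are equal by (12), so $x^*\eta_+=x\eta_-+(1-q)\eta_0$. With (13), this gives
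$$\eta_+=(t+xx^*)\eta_+=x\varepsilon .$$
Thus the degree-two part of $L$ is $D\varepsilon$. Since $\pi_1(\varepsilon)=(t+xx^*)\omega=\omega$, the map $\pi_1$ is injective on it.

**Higher degrees.** The degree-three part of $L$ is generated by
$$\omega\,du=q\eta_+dx^*=qx(\eta_0+x\eta_-)dx^*=0 .$$
There is nothing in higher degrees, because $\Gamma_q^n=0$ for $n\ge3$. ∎

### A correction

In the arXiv version of [CM], Proposition 22 imposes four further relations. One is $v\,du\,du=0$, which follows from (9). The other three do not hold in $\Gamma$ and must be deleted.

The proof there uses $d(xx^*)\,d(xx^*)=(x^*x-qxx^*)\omega$, whereas (8) gives
$$d(xx^*)\,d(xx^*)=(x^*x-q^{-1}xx^*)\,\omega .$$
With this value, the three proposed generators have nonzero images under $\pi_1$:
$$
\begin{aligned}
(1-q)\,df_0\,df_1^*-qf_1^*\,df_0\,df_0&\ \longmapsto\ q^{-1}(1-q^2)\,x^*(1-qt)\,\omega,\\
(1-q)\,df_1\,df_0-qf_1\,df_0\,df_0&\ \longmapsto\ (1-q^2)\,x(1-t)\,\omega,\\
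(1-f_0)\big((1-q)\,df_1\,df_1^*-df_0\,df_0\big)&\ \longmapsto\ q^{-1}(1-q^2)\,t(1-t)\,\omega .
\end{aligned}
$$
Theorem 2(iii) shows that no replacements are needed.
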